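\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\gln}{{\mathfrak{gl}}_n}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Nilpotent subspaces and row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

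\begin{abstract}
Let $\co$ be a nilpotent orbit in a complex semisimple Lie algebra. By a theorem of
Panyushev and Yakimova, a linear subspace $V\subset\ov{\co}$ has dimension at most
$\frac12\dim\co$, and equality is possible precisely for the Richardson orbits. We give a
short proof that uses no structure theory of nilpotent orbits. Its main step is row
reduction of one matrix over $\BC[t]$ and over $\BC[t^{-1}]$. The proof also shows that
every subspace attaining the bound, whether or not it is assumed stable under a Borel
subgroup, is the nilradical of a polarisation of $\co$.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Throughout, $G$ is a connected semisimple algebraic group over $\BC$, $B$ is a Borel
subgroup, and $T\subset B$ is a maximal torus. Their Lie algebras are $\g$,
$\be=\te\oplus\ut$, and $\te$, where $\ut$ is the nilradical of $\be$. A linear subspace
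of $\g$ is {\it nilpotent\/} if all its elements are. A parabolic subalgebra $\p$ is a
{\it polarisation\/} of a nilpotent orbit $\co$ if $\co$ meets the nilradical $\p^{nil}$ in
a dense subset of $\p^{nil}$, and it is {\it standard\/} if it contains $\be$. The orbits
that have a polarisation are the {\it Richardson\/} orbits.

Panyushev and Yakimova \cite[Theorem\,2.2]{py} proved that $\dim V\le\frac12\dim\co$ for
every subspace $V\subset\ov\co$, that equality forces $\co$ to be Richardson, and that a
$B$-stable $V$ attaining the bound is the nilradical of a standard polarisation. In type
{\sf A}, the bound is due to Gerstenhaber \cite{ger}. The argument of \cite{py} degenerates
$V$ to a subspace of $\ut$ and then appeals to three substantial results: the
Spaltenstein--Steinberg theorem on the dimension of $\co\cap\ut$ \cite{spa,st}, the
description of the components of $\co\cap\ut$ through the Weyl group \cite[9.6]{jos}, and
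the dimension formula for induced orbits \cite[Ch.\,7]{cm}. The bound also follows from
Kwon's recent theorem on lines in the projectivisation of $\ov\co$
\cite[Theorem\,1.1]{kwon}, which rests on the Jacobson--Morozov resolution and the
deformation theory of rational curves.

In this note, we prove the whole theorem without any of these tools. Let $V^\perp$ be the
orthogonal space of a nilpotent subspace $V$ for the Killing form. We show by a matrix
computation that
\[
    V\subset [V^\perp,e] \quad\text{for generic } e\in V
\]
(Proposition~\ref{prop:isotr}). The right-hand side has dimension
$\dim G{\cdot}e-\dim V$, which gives the bound. If the bound is attained, then the inclusion
is an equality, and this makes $V^\perp$ a subalgebra. It is the required polarisation
(Theorem~\ref{thm:main}).

Since $V$ is never degenerated in this argument, the hypothesis of $B$-stability drops out
of the equality case. For the principal orbit, this stronger statement is the theorem of
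Draisma, Kraft, and Kuttler \cite{dkk}; we know of no reference for arbitrary $\g$ and
$\co$. The earlier ideas that enter the proof are credited in Remarks~\ref{rmk:origin}
and~\ref{rmk:origin2}.

{\bf Notation}. We write $\g_e$ for the centraliser of $e$ in $\g$ and $\g^\gamma$ for the
root space of a root $\gamma$. A prime denotes $d/dt$, and $\partial_v$ is the derivative
along a constant vector $v$.

\section{Preliminaries on matrices}
\label{sect:prelim}

\subsection{The trace form.} \label{subs:trace}
Regard $\g$ as a subalgebra of $\gln$, $n=\dim\g$, via the adjoint representation. The
invariant form $\langle x,y\rangle=\tr(xy)$ on $\gln$ restricts to the Killing form of $\g$,
which is non-degenerate. Hence $\gln=\g\oplus\me$, where $\langle\g,\me\rangle=0$ and
$[\g,\me]\subset\me$. For $M\subset\g$, the symbol $M^\perp$ means the orthogonal space
{\it in\/} $\g$. We use two textbook facts: $\p^\perp=\p^{nil}$ for any parabolic subalgebra
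$\p$, and the nilpotent elements of a Borel subalgebra form its nilradical.

\subsection{Row reduction.} \label{subs:rows}
Let $R$ be one of the Euclidean rings $\BC[t]$ and $\BC[t^{-1}]$. Every
$g\in GL_n(\BC(t))$ has a factorisation
\begin{equation} \label{eq:rows}
   g=kq, \quad\text{where } k\in GL_n(R) \text{ and } q\in GL_n(\BC(t))
   \text{ is upper triangular.}
\end{equation}
Indeed, a common denominator can be absorbed in $q$, so we may assume that the entries of
$g$ lie in $R$. Euclid's algorithm, performed by invertible row operations over $R$, clears
the first column below the diagonal, then the second column, and so on.

\subsection{Generic elements.} \label{subs:generic}
For a nilpotent subspace $V\subset\g$, let $V^\circ$ be the set of $a\in V$ at which each
of $a,a^2,\dots,a^n$ has its maximal rank on $V$. It is open and dense in $V$. Its elements
have the same Jordan form and are therefore $GL_n$-conjugate.

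Fix $e\in V^\circ$. The conjugating matrix can be chosen rationally: there are a Zariski
open neighbourhood $\Omega$ of $e$ in $V$ and a morphism $g:\Omega\to GL_n$ such that
\begin{equation} \label{eq:conj}
   g(e)=I \quad\text{and}\quad a\,g(a)=g(a)\,e \quad (a\in\Omega).
\end{equation}
To see this, view $aZ=Ze$ as a linear system for the entries of $Z\in\gln$. Its rank $r$ is
the same for all $a\in V^\circ$, because these $a$ are conjugate. Choose an $r\times r$ minor
that is nonzero at $a=e$. At the points of $V^\circ$ where this minor is nonzero, its $r$
equations imply all the others. Give the unknowns outside the minor the values that they have
in $I$, and find the remaining ones by Cramer's rule. The resulting solution $g(a)$ equals
$I$ at $a=e$, and so it is invertible near $e$.

\section{Isotropy of nilpotent subspaces}
\label{sect:isotr}

\noindent
The inclusion announced in the Introduction comes from the following property of lines of
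nilpotent matrices.

\begin{lm} \label{lm:line}
Let $e\in\gln$ be nilpotent and let $g\in GL_n(\BC(t))$. If the entries of $A=geg^{-1}$ are
polynomials in $t$ of degree at most $1$, then $\tr(eg^{-1}g')=0$.
\end{lm}
\begin{proof}
After a constant change of basis, $e$ is strictly upper triangular. Write $g=kq$ as in
\eqref{eq:rows}. Then $g^{-1}g'=g^{-1}(k'k^{-1})g+q^{-1}q'$. Since $eq^{-1}q'$ is strictly
upper triangular, we get
\[
     \tr(eg^{-1}g')=\tr(Ak'k^{-1}).
\]
The choice $R=\BC[t]$ shows that this function lies in $\BC[t]$. The choice
$R=\BC[t^{-1}]$ shows that it lies in $t^{-1}\BC[t^{-1}]$, because the entries of $k'$ then
belong to $t^{-2}\BC[t^{-1}]$. Hence it is zero.
\end{proof}

\begin{prop} \label{prop:isotr}
If\/ $V\subset\g$ is a nilpotent subspace and $e\in V^\circ$, then $V\subset[V^\perp,e]$.
\end{prop}
\begin{proof}
Take $g$ as in \eqref{eq:conj}. For $v\in V$, consider the matrix function
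$X_v=g^{-1}\partial_vg$ on $\Omega$. Applying Lemma~\ref{lm:line} to $g(a+tv)$ for each
$a\in\Omega$ and setting $t=0$, we see that $\langle e,X_v\rangle$ vanishes identically.
The product rule gives $\partial_wX_v-\partial_vX_w=[X_v,X_w]$. Therefore
\[
    \langle e,[X_v,X_w]\rangle
    =\partial_w\langle e,X_v\rangle-\partial_v\langle e,X_w\rangle=0
    \qquad (v,w\in V).
\]
From now on, evaluate all functions at $a=e$. Differentiating \eqref{eq:conj} there yields
$v=[X_v,e]$. Hence, for all $v,w\in V$,
\[
    \langle X_v,w\rangle=\langle X_v,[X_w,e]\rangle=\langle [X_v,X_w],e\rangle=0 .
\]
Let $x$ be the $\g$-component of $X_v\in\g\oplus\me$. Since $\me$ is orthogonal to $V$, we
have $x\in V^\perp$. Taking $\g$-components in $v=[X_v,e]$ gives $v=[x,e]$.
\end{proof}

\begin{rmk} \label{rmk:origin}
The proposition says that $V$ is an isotropic subspace of $[\g,e]$ for the
Kirillov--Kostant form. For $V\subset\ut$, this is contained in the known Lagrangian property
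of $\co\cap\ut$ \cite[\S\,3.3]{cg}, and in general it can be deduced from
\cite[Theorem\,1.1]{kwon}. Our contribution here is the elementary proof.
Lemma~\ref{lm:line} is modelled on the familiar degree count showing that a line on a
contact manifold is tangent to the contact distribution, see \cite[\S\,2.2]{kwon}. One usually
deals with the boundary of an orbit by extending differential forms to a resolution, as in
\cite{pan,kwon}; the factorisation \eqref{eq:rows} takes the place of that step. The identity
for $[X_v,X_w]$ is the Maurer--Cartan equation, and projecting from $\gln$ to $\g$ is a device
of Richardson \cite{ri67}.
\end{rmk}

\section{The upper bound and the case of equality}
\label{sect:main}

\noindent
The following statement contains \cite[Theorem\,2.2]{py}.

\begin{thm} \label{thm:main}
Suppose that $\co\subset\g$ is a nilpotent orbit and $V\subset\ov\co$ is a linear subspace.
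\begin{itemize}
\item[\sf (i)] \ We have $\dim V\le\frac12\dim\co$.
\item[\sf (ii)] \ Equality holds if and only if\/ $V=\p^{nil}$ for a polarisation $\p$ of
$\co$. In particular, some subspace of $\ov\co$ attains the bound if and only if $\co$ is
Richardson.
\item[\sf (iii)] \ The variety $\ov\co$ contains a $B$-stable subspace of dimension $\dim V$.
If\/ $V$ itself is $B$-stable, then it lies in $\ut$, and in the case of equality the
polarisation in {\sf (ii)} is standard.
\end{itemize}
\end{thm}
\begin{proof}
(i) \ Let $e\in V^\circ$. By Proposition~\ref{prop:isotr},
$V\subset[V^\perp,e]\subset[\g,e]$. Hence $V^\perp\supset[\g,e]^\perp=\g_e$, and
\begin{equation} \label{eq:chain}
  \dim V\le\dim[V^\perp,e]=\dim V^\perp-\dim\g_e
  =\dim G{\cdot}e-\dim V\le\dim\co-\dim V .
\end{equation}

(ii) \ Assume that $\dim V=\frac12\dim\co$, and put $\p=V^\perp$. Both inequalities in
\eqref{eq:chain} are now equalities for every $e\in V^\circ$. The second one gives
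$V^\circ\subset\co$, since the other orbits in $\ov\co$ have smaller dimension. The first one
gives $[\p,e]=V$, and so $[\p,V]\subset V$ by the density of $V^\circ$. It follows that
\[
   \langle[\p,\p],V\rangle=\langle\p,[\p,V]\rangle=0 ,
\]
that is, $\p$ is a subalgebra.

As $\tr(v^2)=0$ for all $v\in V$, we have $V\subset\p$ and hence $[V,V]\subset V$. By Engel's
theorem, the subalgebra $V$ is nilpotent. It therefore lies in a Borel subalgebra $\be_1$,
and indeed in $\be_1^{nil}=\be_1^\perp$. Thus $\p\supset\be_1$ is parabolic, and
$V=\p^\perp=\p^{nil}$. Since $V^\circ\subset\co$, the subalgebra $\p$ is a polarisation
of $\co$.

Conversely, if $\p$ is a polarisation of $\co$ and $P$ is the corresponding parabolic
subgroup, then $\p^{nil}\subset\ov\co$ and $\co\subset G{\cdot}\p^{nil}$. As $\p^{nil}$ is
$P$-stable, $\dim\co\le\dim G/P+\dim\p^{nil}=2\dim\p^{nil}$. By (i), this is an equality.

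(iii) \ The subspaces of dimension $\dim V$ contained in $\ov\co$ form a nonempty closed
$B$-stable subset of a Grassmannian, and Borel's theorem provides a $B$-fixed point in it.
Now let $V$ be $B$-stable. Since $V$ is $T$-stable and $V\cap\te=0$, it is a sum of root
spaces. If $\g^{-\gamma}\subset V$ for a positive root $\gamma$, then
$0\ne[\g^\gamma,\g^{-\gamma}]\subset V\cap\te$, which is absurd. Hence $V\subset\ut$, and so
$V^\perp\supset\be$.
\end{proof}

Each parabolic subalgebra is conjugate to exactly one standard one, and the stabiliser of
$\p^{nil}$ in $G$ is $P$. Thus part (ii) describes all the subspaces attaining the bound.

\begin{cl}
In the Grassmannian of\/ $\g$, the subspaces of\/ $\ov\co$ of dimension $\frac12\dim\co$ form
a disjoint union of flag varieties $G/P$, one for each standard polarisation $\p$ of $\co$.
\end{cl}

\begin{ex}
(a) \ The closure of the principal orbit is the whole nilpotent cone, which has dimension
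$2\dim\ut$. So a nilpotent subspace has dimension at most $\dim\ut$, with equality only for
the conjugates of $\ut$. This is the main theorem of \cite{dkk} over $\BC$.

(b) \ For any parabolic subalgebra $\p$, Proposition~\ref{prop:isotr} applied to $V=\p^{nil}$
gives $[\p,e]=\p^{nil}$ for $e\in V^\circ$. Hence $P{\cdot}e$ is dense in $\p^{nil}$. Thus
Richardson's dense orbit theorem \cite{ri74} for complex Lie algebras, which was not used
above, is another special case.
\end{ex}

\begin{rmk} \label{rmk:origin2}
The routine argument for part (iii) is the same as in \cite{py}; parts (i) and (ii) do not
depend on it. The link in part (ii) between linear Lagrangian subvarieties of an orbit and
polarising subalgebras is a standard theme of the orbit method. That polarising subalgebras of
a complex semisimple Lie algebra are parabolic is a theorem of Ozeki and Wakimoto \cite{ow}.
Only its easy nilpotent case occurs here, and that case was proved above.
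\end{rmk}

\begin{thebibliography}{99}

\bibitem{cg} {\sc N.~Chriss} and {\sc V.~Ginzburg}.
``{\it Representation theory and complex geometry}'', Boston: Birkh\"auser, 1997.

\bibitem{cm} {\sc D.~Collingwood} and {\sc W.~McGovern}.
``{\it Nilpotent orbits in semisimple Lie algebras}'', New York: Van Nostrand Reinhold, 1993.

\bibitem{dkk} {\sc J.~Draisma}, {\sc H.~Kraft}, and {\sc J.~Kuttler}.
Nilpotent subspaces of maximal dimension in semisimple Lie algebras,
{\it Compos. Math.}, {\bf 142}\,(2006), 464--476.

\bibitem{ger} {\sc M.~Gerstenhaber}.
On nilalgebras and linear varieties of nilpotent matrices, IV,
{\it Ann. of Math.} (2), {\bf 75}\,(1962), 382--418.

\bibitem{jos} {\sc A.~Joseph}.
On the variety of a highest weight module, {\it J. Algebra}, {\bf 88}\,(1984), 238--278.

\bibitem{kwon} {\sc M.~Kwon}.
Legendrian families of lines on nilpotent orbit closures, preprint, 2026, arXiv:2609.05003.

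\bibitem{ow} {\sc H.~Ozeki} and {\sc M.~Wakimoto}.
On polarizations of certain homogeneous spaces,
{\it Proc. Japan Acad.}, {\bf 48}\,(1972), 1--4.

\bibitem{pan} {\sc D.~Panyushev}.
Rationality of singularities and the Gorenstein property for nilpotent orbits,
{\it Funct. Anal. Appl.}, {\bf 25}\,(1991), 225--226.

\bibitem{py} {\sc D.~Panyushev} and {\sc O.~Yakimova}.
Nilpotent subspaces and nilpotent orbits,
{\it J. Aust. Math. Soc.}, {\bf 106}\,(2019), 104--126; arXiv:1601.03264.
(Numbering follows the arXiv version.)

\bibitem{ri67} {\sc R.W.~Richardson}.
Conjugacy classes in Lie algebras and algebraic groups,
{\it Ann. of Math.} (2), {\bf 86}\,(1967), 1--15.

\bibitem{ri74} {\sc R.W.~Richardson}.
Conjugacy classes in parabolic subgroups of semisimple algebraic groups,
{\it Bull. London Math. Soc.}, {\bf 6}\,(1974), 21--24.

\bibitem{spa} {\sc N.~Spaltenstein}.
On the fixed point set of a unipotent element on the variety of Borel subgroups,
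{\it Topology}, {\bf 16}\,(1977), 203--204.

\bibitem{st} {\sc R.~Steinberg}.
On the desingularization of the unipotent variety,
{\it Invent. Math.}, {\bf 36}\,(1976), 209--224.

\end{thebibliography}
\end{document}
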